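\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}

\title[Infinitely many coexistence states]{Infinitely many coexistence states for an open set of Kolmogorov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

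\begin{document}
\begin{abstract}
A main goal of the theory of interacting populations is to reduce the long-term behavior of a typical community to a finite list of outcomes. A Kolmogorov system with nondegenerate white noise has finitely many ergodic stationary distributions, and Palis' conjecture suggests that a dense set of systems should still have finitely many attractors when the noise is removed. We prove that this is false. For every $n\ge5$ there is a $C^1$-open set of $n$-species Kolmogorov systems, each of which has infinitely many stable limit cycles on which all species coexist. The set contains an open set of competitive Lotka--Volterra systems. The mechanism was found by Chawanya through simulations and formal asymptotics.

Our proof is pathwise and extends to random environments. Each of these systems has infinitely many ergodic stationary distributions if two of the growth rates are switched by a Markov chain with small amplitude. In the Lotka--Volterra case the same is true if all species are driven by small bounded functions of Brownian motions. Under small white noise the coexistence states persist for exponentially long times.
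\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The same species, placed in the same environment, can settle into different regimes depending on their history. Ecologists call these regimes alternative stable states, and much of the mathematical theory of coexistence tries to list them. Any such attempt presupposes that the list is finite for a typical model.

For communities driven by white noise there is a simple source of finiteness. In the stochastic Kolmogorov systems of Hening and Nguyen \cite{HN18} the diffusion is nondegenerate on every face of the orthant, so each subset of the species supports at most one ergodic probability measure. Their criteria for coexistence and extinction are conditions on the invasion rates of these finitely many measures (see also \cite{SBA11,B18}). Hening, Nguyen and Schreiber \cite{HNS22} built on this to classify generic three-species systems. They presented the classification as an ecological version of Palis' conjecture. Bakhtin, Raqu\'epas and Young \cite{BRY25} pursue a related program for diffusions on polytopes.

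Palis' conjecture \cite{P00} asserts, among other things, that every smooth dynamical system can be approximated by one with finitely many attractors whose basins cover a set of full measure. Systems with infinitely many attractors do exist. They are residual in certain open sets \cite{N74}, they fill generic families in certain open sets of families \cite{Be16}, and by Smale's construction \cite{S76} such dynamics occur among competing species. These results leave room for the conjecture, because they do not exclude that an arbitrarily small perturbation restores finiteness. To refute it in a class of models one needs an \emph{open} set of systems with infinitely many attractors. On compact manifolds small absolutely continuous noise enforces finiteness \cite{A00}, which supports the expectation that noise should do the same in ecology.

This paper has two aims. The first is to construct such an open set among Kolmogorov systems, and even among competitive Lotka--Volterra systems. Thus the finiteness part of Palis' conjecture fails for the standard models of population biology. The second is to show that environmental fluctuations need not repair it. The same systems have infinitely many stationary distributions in randomly switched environments of the type studied in \cite{BL16,HS25}, provided the switching acts on two particular species. The Lotka--Volterra systems among them also have infinitely many under bounded noise acting on all species.

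The closest earlier work is that of Chawanya \cite{C96,C97}. On the basis of simulations and an asymptotic return map, he reported that a replicator equation with five strategies has infinitely many attractors, and argued that they survive small changes of the payoffs. His attractors accumulate on a network that contains a connection from an equilibrium to a heteroclinic cycle (see also \cite{AF99}). We use a network of this type, and the idea is his. We are not aware of a proof, for his example or for any other open set of Kolmogorov systems. We give an example in which every connection can be verified by hand, error estimates that are uniform over a $C^1$ neighborhood and over all the attractors, a proof of hyperbolicity, and the extension to random environments. We also use two classical ideas: the growing residence times along an attracting heteroclinic cycle \cite{ML75,G92}, and the piecewise linear description of logarithmic densities near the boundary \cite{H94,HS98}.

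Section \ref{s:results} states the results and Section \ref{s:examp} gives applications. Section \ref{s:ref} describes the boundary dynamics of one reference system. Section \ref{s:pass} estimates the passage of a perturbed solution near a boundary equilibrium. In Section \ref{s:trap} we construct the trapping regions and prove the stochastic results. Section \ref{s:stab} shows that each region contains a stable limit cycle. Two auxiliary lemmas are proved in the Appendix.

\subsection{Notation and Results}\label{s:results}

Write $\R^n_+=[0,\infty)^n$, $\R^{n,\circ}_+=(0,\infty)^n$ and $|\bx|=\max_i|x_i|$. For $J\subset\{1,\dots,n\}$, let $\R^J_+$ be the face on which $x_i=0$ for $i\notin J$, and let $\bx_J$ be the projection of $\bx$ onto it. A Kolmogorov system is an equation
\begin{equation}\label{e:ode}
\dot x_i=x_if_i(\bx),\qquad i=1,\dots,n .
\end{equation}
All solutions that concern us stay in the box $[0,3]^n$. We therefore regard $f$ as an element of $\mathcal C=C^1([0,3]^n;\R^n)$, with its usual norm $\|\cdot\|$. The system is of \emph{Lotka--Volterra} type if $f_i(\bx)=r_i-\sum_ja_{ij}x_j$. It is \emph{competitive} if in addition all $r_i$ and $a_{ij}$ are positive.

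\begin{thm}\label{t:main}
Let $n\ge5$. There is an open set $\U\subset\mathcal C$, containing a nonempty open set of competitive Lotka--Volterra systems, such that for every $f\in\U$ the system \eqref{e:ode} has infinitely many hyperbolic attracting periodic orbits in $\R^{n,\circ}_+$.
\end{thm}

Each of these orbits is an attractor with an open basin. Hence no system in $\U$ has finitely many attractors whose basins cover a set of full measure. This holds whether one perturbs in the $C^1$ topology, in a finer one, or only through the coefficients $r_i$ and $a_{ij}$.

To include the environment, let $\BE$ be a continuous path in $\R^n$ with $\BE(0)=0$, and consider
\begin{equation}\label{e:system}
\ln X_i(t)=\ln X_i(0)+\int_0^tf_i(\BX(s))\,ds+E_i(t),\qquad i=1,\dots,n .
\end{equation}
This is an ordinary differential equation for $\ln X_i-E_i$, so it has a unique solution up to the exit time from the box. If $\BE$ is a Brownian motion, it is the stochastic Kolmogorov system $dX_i=X_if_i(\BX)\,dt+X_i\circ dE_i$.

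\begin{deff}\label{d:adm}
The path $\BE$ is $\theta$-small if $|\BE(t)-\BE(s)|\le\theta(1+|t-s|)$ for all $s,t\ge0$. It is $\theta$-admissible for $f$ if it is $\theta$-small and one of the following holds:
\begin{itemize}
\item[(A)] $E_i\equiv0$ for $i\notin\{4,5\}$;
\item[(B)] $f$ is of Lotka--Volterra type and $|E_i(t)-E_i(s)|\le\theta(1+|t-s|^{2/3})$ for $i\notin\{4,5\}$ and all $s,t\ge0$.
\end{itemize}
\end{deff}

\begin{thm}\label{t:trap}
The set $\U$ can be chosen, together with constants $\theta,C,k_0>0$, so that the following holds. For each $f\in\U$ there are numbers $V_k=V_0\rho^k$, with $V_0>0$ and $\rho\in(7,9)$, and compact sets $O_k\subset\R^{n,\circ}_+$ with nonempty interior. If $k\ge k_0$, $\BX(0)\in O_k$ and $\BE$ is $\theta$-admissible for $f$, then $\BX$ is back in $O_k$ at some time between $V_k$ and $CV_k$, and for all $t\ge0$ it lies in
\[
S_k:=\Big\{\bx\in(0,3]^n:\ e^{-CV_k}\le\min_ix_i\le e^{-V_k}\Big\}.
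\]
\end{thm}

The sets $S_k$ are compact subsets of $\R^{n,\circ}_+$, and infinitely many of them are pairwise disjoint. This has the following consequences for Markovian environments.

\begin{thm}\label{t:noise}
Let $f\in\U$.
\begin{itemize}
\item[(i)] Let $\xi$ be a finite continuous-time Markov chain, and suppose $\phi_i\equiv0$ for $i\notin\{4,5\}$ and $|\phi_4|,|\phi_5|\le\theta$. If
\[
\dot X_i=X_i\big(f_i(\BX)+\phi_i(\xi(t))\big),
\]
then $(\BX,\xi)$ has infinitely many ergodic invariant probability measures under which $\BX$ lies in a compact subset of $\R^{n,\circ}_+$.
\item[(ii)] Let $f$ be of Lotka--Volterra type, let $\Theta$ be a Brownian motion on $(\R/2\pi\mathbb Z)^n$, and let $|\sigma|\le\theta/2$. If
\[
dX_i=X_if_i(\BX)\,dt+\sigma X_i\cos\Theta_i\circ d\Theta_i,
\]
then the same conclusion holds for $(\BX,\Theta)$.
\item[(iii)] Let $f$ be of Lotka--Volterra type, let $\mathbf W$ be a Brownian motion with any fixed covariance matrix, and let $dX_i=X_if_i(\BX)\,dt+\sigma X_i\circ dW_i$. There is $c>0$ such that, for all small $\sigma>0$, all $k\ge k_0$ and all $\bx\in O_k$,
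\[
\PP_\bx\big\{\BX(t)\in S_k\text{ for all }t\le e^{c/\sigma^2}\big\}\ge1-e^{-c/\sigma^2}.
\]
\end{itemize}
\end{thm}

With a positive definite covariance matrix, the process in (iii) has at most one invariant probability measure on $\R^{n,\circ}_+$. Nevertheless, since $V_k\le V_09^k$, a number of order $\sigma^{-2}$ of the coexistence states each complete exponentially many cycles before they are lost.

\begin{rmk}
Here is the idea of the proof. Species $1,2,3$ form an attracting rock--paper--scissors cycle in which each phase lasts about twice as long as the one before. This cycle serves as a clock. Species $4$ allows species $1$ and $2$ to coexist. When species $3$ invades that community, species $4$ is eliminated and the clock starts, always from nearly the same state.

Meanwhile species $5$ is very rare, with $\ln X_5=-\zeta$, and grows at a constant rate. After a time proportional to $\zeta$ it interrupts the clock. A chain of invasions then rebuilds the community $\{1,2,4\}$ and leaves $\ln X_5=-\zeta'$. The ratio $\zeta'/\zeta$ depends on the phase at which the clock was interrupted, so it is close to a periodic function of $\ln\zeta$. Each period contains a window that is mapped into itself. A perturbation changes the period, and so displaces the $k$th window by an amount that is unbounded in $k$, but it does not remove the windows. For this reason the sets $O_k$ must be built from the exact eigenvalues of the perturbed system.
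\end{rmk}

\begin{rmk}
Our perturbations preserve the faces of the orthant, as they must in a population model, and the proof depends on this. We make no claim about Palis' conjecture for general flows on closed manifolds. We also leave open whether Theorem \ref{t:main} holds for four competing species, and whether part (i) of Theorem \ref{t:noise} can hold when all growth rates are switched.
\end{rmk}

\section{Examples}\label{s:examp}

\begin{example}
Let $K=70001$, $\beta=400050$, $r=10^6$ and
\begin{equation}\label{e:B}
B=(b_{ij})=\begin{pmatrix}
0&-4&2&17&-6\\
2&0&-4&1&-2\\
-4&2&0&1&11\\
-5&1&-K&0&\beta\\
2&2&2&-17&0
\end{pmatrix}.
\end{equation}
For $n=5$ the set $\U$ is a ball in $\mathcal C$ around the competitive system
\begin{equation}\label{e:f0}
f^0_i(\bx)=r-\sum_{j=1}^5(r-b_{ij})x_j .
\end{equation}
We call this the \emph{reference system}. Its constants were chosen to keep the verification short and have not been optimized.
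\end{example}

\begin{example}
Put $s=\sum_ix_i$ and $\by=\bx/s$. For the reference system,
\begin{equation}\label{e:freq}
\dot y_i=s\,y_i\big((B\by)_i-\by\cdot B\by\big),\qquad \dot s=s\big(r-(r-\by\cdot B\by)s\big).
\end{equation}
Since $|b_{ij}|<r/2$, the range $2/3\le s\le2$ is forward invariant and attracts all nonzero solutions. Up to a change of time, $\by$ solves the replicator equation with payoff matrix $B$. The same is true if $B$ is replaced by a nearby matrix, and stable periodic orbits project to stable periodic orbits. Hence there is an open set of $5\times5$ games whose replicator dynamics have infinitely many asymptotically stable periodic orbits.
\end{example}

\begin{example}
Consider a competitive Lotka--Volterra system with $n$ species and independent random coefficients. Suppose the $r_i$ have a common law, the $a_{ij}$ have a common law, and both laws have full support in $(0,\infty)$. Any five given species form a system in $\U$ with a fixed positive probability, and disjoint groups are independent. So, with probability tending to one as $n\to\infty$, some face of the orthant carries infinitely many limit cycles that attract within that face. Without noise, the boundary measures that enter an invasion analysis are thus infinite in number for a typical large community.
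\end{example}

\section{Boundary equilibria, invasion rates and connections}\label{s:ref}

We write the proofs for $n=5$. For $n>5$, put $f^0_i(\bx)=1-x_i$ for $i>5$, give these coordinates the value $1$ at every equilibrium below, and count $6,\dots,n$ among its residents. The estimates allow any set of residents, so the arguments are unchanged. Every neighborhood of this enlarged $f^0$ contains an open set of competitive Lotka--Volterra systems.

For an equilibrium $\bq$ of the reference system, $I_\bq=\{i:q_i>0\}$ is its set of \emph{residents} and $\lambda(\bq)=f^0(\bq)$ is its vector of \emph{invasion rates}. If $\bq=s\by$ as in \eqref{e:freq}, then $s=r/(r-\by\cdot B\by)$ and $\lambda_i(\bq)=s((B\by)_i-\by\cdot B\by)$. We use the following seven equilibria, called \emph{nodes}. The $\be_i$ are the unit vectors.
\begin{equation}\label{e:rates}
\begin{array}{c|c|c}
\bq&\by&\lambda(\bq)/s\\ \hline
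\be_1&\be_1&(0,\ 2,\ -4,\ -5,\ 2)\\
\be_2&\be_2&(-4,\ 0,\ 2,\ 1,\ 2)\\
\be_3&\be_3&(2,\ -4,\ 0,\ -K,\ 2)\\
\be_4&\be_4&(17,\ 1,\ 1,\ 0,\ -17)\\
\be_5&\be_5&(-6,\ -2,\ 11,\ \beta,\ 0)\\
\bq_{24}&(0,1,0,1,0)/2&(6,\ 0,\ 1,\ 0,\ -8)\\
\bq_{124}&(2,19,0,5,0)/26&(0,\ 0,\ 1,\ 0,\ -2)
\end{array}
\end{equation}
A \emph{link} $(\bp,j,\bq)$ records that the invasion of $\bp$ by species $j$ leads to $\bq$. Its \emph{face} is $J=I_\bp\cup\{j\}$. The seven links are
\begin{gather*}
(\be_1,2,\be_2),\quad(\be_2,3,\be_3),\quad(\be_3,1,\be_1),\\
(\be_2,5,\be_5),\quad(\be_5,4,\be_4),\quad(\be_4,2,\bq_{24}),\quad(\bq_{24},1,\bq_{124}).
\end{gather*}

\begin{lm}\label{l:links}
For every link $(\bp,j,\bq)$ with face $J$, the node $\bq$ is linearly stable for the reference system in $\R^J_+$. It attracts every point of $\R^J_+$ with $x_i>0$ for all $i\in J$.
\end{lm}

Every node ends some link, so it is linearly stable in $\R^{I_\bq}_+$. Fix $\varrho>0$ so small that the following hold on $\{\bx\in\R^n_+:|\bx-\bq|\le\varrho\}$, for every node $\bq$ and every $f$ close enough to $f^0$.
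\begin{itemize}
\item[(R1)] $f_i(\bx)/\lambda_i(\bq)\ge1/2$ for $i\notin I_\bq$.
\item[(R2)] The matrices $(x_j\partial_jf_i(\bx))_{i,j\in I_\bq}$ have a common strict quadratic Lyapunov function.
\end{itemize}

Suppose $\lambda_j(\bq)>0$. In the face $I_\bq\cup\{j\}$ the node $\bq$ is hyperbolic, and it has a unique unstable orbit with $x_j>0$. Fix $a>0$ so small that each of these orbits reaches $x_j=a$ before its distance from $\bq$ exceeds $\varrho/4$. Denote the first point with $x_j=a$ by $\gamma(\bq,j)$. The Hartman--Grobman theorem gives the following property.
\begin{itemize}
\item[(U)] Let $\eps>0$. Every reference orbit in the face $I_\bq\cup\{j\}$ that starts close enough to $\bq$, with $x_j>0$, reaches $x_j=a$ at a point within $\eps$ of $\gamma(\bq,j)$. Until then it stays within $\varrho/2$ of $\bq$.
\end{itemize}
Finally, fix $\eps_0>0$ smaller than half of every positive coordinate of the points $\gamma(\bq,j)$, and so small that $2/3\le s\le 2$ within distance $\eps_0$ of these points.

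We call $z_i=-\ln x_i$ the \emph{depth} of species $i$. The next lemma says that the invasion of $\bq_{124}$ by species $3$ starts the rock--paper--scissors cycle.

\begin{lm}\label{l:seed}
Let $\bx(t)$ be the reference orbit with $\bx(0)=\gamma(\bq_{124},3)$. There are $\kappa\in(0,1/10)$ and arbitrarily large times $t$ along which $\bx(t)\to\gamma(\be_1,2)$ and
\[
z_4(t)-z_3(t)\ge2\kappa z_3(t).
\]
\end{lm}

\begin{proof}
The orbit lies in the face $\{1,2,3,4\}$. We first study the frequencies $\by$, in the time scale of the replicator equation. Put
\[
Y=y_1+y_2+y_3,\qquad D=Y^2-3(y_1y_2+y_2y_3+y_3y_1),\qquad H=\ln\frac{y_1y_2y_3}{Y^3}.
\]
Then $D\ge0$ and $H\le-3\ln3$, with equality in either only if $y_1=y_2=y_3$. From \eqref{e:B},
\begin{align}
\frac{d}{dt}\ln\frac{y_3}{y_4}&=1+(K-1)y_3,\label{e:dom}\\
\dot H&=-\frac{2D}{Y}+16y_4-\frac{48y_1y_4}{Y}\le-\frac{2D}Y+16y_4,\label{e:H}\\
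\frac{d}{dt}\ln\frac{y_4}{Y}&\le\frac53Y-y_4,\qquad \frac d{dt}\ln y_3\ge-7 .\label{e:aux}
\end{align}
For the first bound in \eqref{e:aux} we used $(B\by)_4\le Y$ and $\sum_{i\le3}y_i(B\by)_i\ge-\frac23Y^2+y_4Y$. For the second we used $(B\by)_3\ge-4$ and $\by\cdot B\by\le12y_4(1-y_4)\le3$.

As $t\to-\infty$ we have $y_3\to0$ and $y_4/Y\to5/21$. So \eqref{e:aux} gives $y_4/Y\le5/3$, that is $Y\ge3/8$, at all times. Let $t_0\in\R$ be the first time at which $y_3=1/200$ or $y_4/y_3=1/16$. It is finite by \eqref{e:dom}, and
\[
H(t_0)\le\ln\frac{y_3(t_0)}{4Y(t_0)}\le-\ln300 .
\]
We claim that $y_4/y_3\le1/16$ at time $t_0+1/16$. If $y_4/y_3=1/16$ at $t_0$, this follows from \eqref{e:dom}. Otherwise $y_4/y_3\le200$ at $t_0$, and $y_3\ge e^{-7/16}/200>1/320$ on $[t_0,t_0+1/16]$. On this interval $\ln(y_3/y_4)$ then gains at least $70000/5120>\ln3200$, which proves the claim.

It follows from \eqref{e:dom} that $y_4\to0$ and $\int_{t_0}^\infty y_4\,dt\le1/8$. By \eqref{e:H},
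\[
H(t)\le2-\ln300<-3\ln3,\qquad t\ge t_0 .
\]
Thus $D$ is bounded away from zero, and \eqref{e:H} gives $H\to-\infty$.

The limit set $\omega$ of $\bx(t)$ therefore lies in the union of the faces $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$, and it avoids the origin. By Lemma \ref{l:links} it contains some $\be_i$ with $i\le3$. It is not equal to $\{\be_i\}$, since $\lambda_{i+1}(\be_i)>0$ (indices modulo $3$). We now use the Butler--McGehee lemma \cite{FW84}: if a compact limit set properly contains a hyperbolic equilibrium, it contains another point of the unstable manifold of that equilibrium. In the three faces above, such a point must lie on the unstable orbit from $\be_i$ to $\be_{i+1}$. So $\omega$ contains this orbit and $\be_{i+1}$. Repeating the argument gives $\gamma(\be_1,2)\in\omega$.

Finally, in the original time scale, \eqref{e:dom} and $s\ge2/3$ give $z_4-z_3\ge2t/3-C$. Also $z_3\le C(1+t)$, because $f^0$ is bounded on the box. This yields $\kappa$.
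\end{proof}

From now on $\kappa$ is fixed. We call the pair $(f,\BE)$ \emph{$\theta$-close} if $\|f-f^0\|\le\theta$ and $\BE$ is $\theta$-small. This property, like admissibility, is preserved when $\BE$ is replaced by $\BE(t_0+\cdot)-\BE(t_0)$.

We will often use the following form of continuous dependence, which is Gronwall's inequality for $X_i(t)=X_i(0)\exp(\int_0^tf_i(\BX)\,ds+E_i(t))$. On a time interval of bounded length, $\BX_J$ is uniformly close to the reference orbit in $\R^J_+$ that starts at $\BX_J(0)$, provided $\theta$ and the densities outside $J$ are small.

\begin{lm}\label{l:total}
Let $(\bp,j,\bq)$ be a link with face $J$, and let $\delta>0$. There are $T(\delta),\theta(\delta)>0$ with the following property. Suppose $(f,\BE)$ is $\theta(\delta)$-close, $|\BX_J(0)-\gamma(\bp,j)|\le\eps_0$, and $X_i\le\theta(\delta)$ on $[0,t_1]$ for all $i\notin J$. Then $\BX$ stays in the box on $[0,t_1]$, and $|\BX(t)-\bq|\le\delta$ for $T(\delta)\le t\le t_1$.
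\end{lm}

Lemmas \ref{l:links} and \ref{l:total} are proved in the Appendix.

\section{Passage near a boundary equilibrium}\label{s:pass}

In this section $(\bp,j,\bq)$ is a link with face $J$, and $l\notin J$ is a species with $\lambda_l(\bq)>0$. We put $J'=I_\bq\cup\{l\}$ and write $\bz(t)$ for the vector of depths of $\BX(t)$. The letters $c,C$ denote positive constants that depend only on the choices made in Section \ref{s:ref}.

\begin{deff}
A solution of \eqref{e:system} begins a passage of length $L$ at $\bq$, with next invader $l$, if
\begin{gather}
|\BX_J(0)-\gamma(\bp,j)|\le\eps_0,\qquad z_l(0)=\lambda_l(\bq)L,\notag\\
\min\{z_i(0),\,z_i(0)-\lambda_i(\bq)L\}\ge\kappa L\quad\text{for all }i\notin J\cup\{l\}.\label{e:margin}
\end{gather}
The passage ends at the first time $t_1$ with $X_l(t_1)=a$.
\end{deff}

\begin{lm}\label{l:pass}
For all $\eta,\eps>0$ there are $L_0,\theta>0$ such that the following hold for every $\theta$-close pair and every passage of length $L\ge L_0$.
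\begin{itemize}
\item[(a)] $|t_1-L|\le\eta L$, $\ |\BX(t_1/2)-\bq|\le\eta$, and
\[
|\bz(t)-\bz(0)+t\lambda(\bq)|\le\eta L,\qquad0\le t\le t_1 .
\]
\item[(b)] $|\BX_{J'}(t_1)-\gamma(\bq,l)|\le\eps$.
\item[(c)] $\BX$ stays in the box, $|\BX(t)-\bq|\le\varrho$ for $C\le t\le t_1$, and
\[
\sum_{i\notin I_\bq}X_i(t)\le C\big(e^{-ct}+e^{-c(t_1-t)}\big),\qquad0\le t\le t_1 .
\]
\end{itemize}
The constants in \emph{(c)} do not depend on $\eta$ or $\eps$.
\end{lm}

\begin{proof}
Let $\eta'$ be much smaller than $\eta$ and $\kappa$. Choose $\delta<\min\{a,\varrho,\eta\}$ with two properties: $|f^0-\lambda(\bq)|\le\eta'$ within distance $\delta$ of $\bq$, and (U) holds for $(\bq,l)$, with $\eps/2$ in place of $\eps$, for initial points within $\delta$ of $\bq$. Put $\theta_1=\min\{\theta(\delta),\theta(\varrho),\delta\}$ and suppose $\theta\le\min\{\theta_1,\eta'\}$.

For large $L_0$, all densities outside $J$ start below $\theta_1$. Let $s$ be the first time at which one of them equals $\theta_1$, or $s=2L$ if this has not happened by then. Lemma \ref{l:total} gives $|\BX(t)-\bq|\le\delta$ on $[T(\delta),s]$. Hence, by \eqref{e:system} and for large $L_0$,
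\begin{equation}\label{e:lin}
|\bz(t)-\bz(0)+t\lambda(\bq)|\le CT(\delta)+\theta+3\eta't\le7\eta'L,\qquad0\le t\le s .
\end{equation}
Since $z_l\ge0$ on $[0,s]$, this forces $s\le(1+C\eta')L<2L$. By \eqref{e:margin}, $z_i\ge(\kappa-C\eta')L$ on $[0,s]$ for $i\notin J\cup\{l\}$. So it is $X_l$ that equals $\theta_1$ at time $s$, and \eqref{e:lin} gives $s\ge(1-C\eta')L$. The species in $J\setminus I_\bq$ have $\lambda_i(\bq)<0$. By \eqref{e:lin} again, every species outside $J'$ has depth at least $cL$ at time $s$.

Consider the reference orbit in $\R^{J'}_+$ that starts at $\BX_{J'}(s)$. By (U) and (R1), it stays within $\varrho/2$ of $\bq$ until it crosses $x_l=a$. The crossing is transversal, takes place within $\eps/2$ of $\gamma(\bq,l)$, and occurs after a time that is bounded in terms of $\theta_1$. If $\theta$ and $1/L_0$ are small enough, $\BX$ follows this orbit as closely as we wish until shortly after the crossing. So $t_1-s$ is bounded independently of $L$, and (a) and (b) follow.

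Lemma \ref{l:total}, with $\varrho$ in place of $\delta$, and the previous paragraph show that $|\BX(t)-\bq|\le\varrho$ on $[T(\varrho),t_1]$. We may assume that $\theta$ is less than a quarter of the modulus of every nonzero invasion rate. Then (R1) gives $X_i(t)\le Ce^{-ct}$ for $i\in J\setminus I_\bq$, and $X_l(t)\le Ce^{-c(t_1-t)}$. The remaining nonresidents satisfy $X_i(t)\le e^{-\kappa L/2}\le e^{-\kappa t/4}$. This proves (c).
\end{proof}

A relative error $\eta$ in each passage is too large for the rock--paper--scissors cycle, where the number of passages is unbounded. There we need a summable error. Let $i\in\{1,2,3\}$, with indices modulo $3$. Let $\be_i^f$ be the equilibrium of \eqref{e:ode} that continues $\be_i$, and put
\[
\rho_i(f)=-\frac{f_{i-1}(\be_i^f)}{f_{i+1}(\be_i^f)} .
\]
This is continuous in $f$, and $\rho_i(f^0)=2$.

\begin{lm}\label{l:fine}
In Lemma \ref{l:pass}, let the link be $(\be_{i-1},i,\be_i)$ and let $l=i+1$. If $\BE$ is $\theta$-admissible for $f$, then
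\[
|z_{i-1}(t_1)-\rho_i(f)z_{i+1}(0)|\le CL^{2/3}.
\]
\end{lm}

\begin{proof}
Write $\bq^f=\be_i^f$ and $I=I_{\be_i}$. We claim that
\begin{equation}\label{e:int}
\int_0^{t_1}\big(f_m(\BX(t))-f_m(\bq^f)\big)\,dt=O(L^{2/3}),\qquad m=i\pm1 .
\end{equation}
By Lemma \ref{l:pass}(c), the nonresident densities have bounded integral over $[0,t_1]$. So we may replace $\BX$ by $\BX_I$ in \eqref{e:int}.

In case (A), put $\bv=(\ln X_m-\ln q^f_m)_{m\in I}$. Then
\[
\dot\bv=G(t)\bv+O\Big(\sum_{m\notin I}X_m\Big),
\]
where for $t\ge C$ the matrix $G(t)$ is an average of the matrices in (R2). Hence $\int_0^{t_1}|\bv|\,dt\le C$, which gives \eqref{e:int}.

In case (B), the matrix $(a_{mm'})_{m,m'\in I}$ is invertible. So $f_m(\BX_I)-f_m(\bq^f)$ is a linear combination, with bounded coefficients, of the functions $f_{m'}(\BX_I)$, $m'\in I$. By \eqref{e:system}, the integral of such a function is
\[
\ln X_{m'}(t_1)-\ln X_{m'}(0)-E_{m'}(t_1)+O(1)=O(L^{2/3}).
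\]
This again gives \eqref{e:int}.

Both $z_{i-1}(0)$ and $z_{i+1}(t_1)$ are bounded. From \eqref{e:system} and \eqref{e:int} we obtain
\[
z_{i-1}(t_1)=-f_{i-1}(\bq^f)t_1+O(L^{2/3}),\qquad z_{i+1}(0)=f_{i+1}(\bq^f)t_1+O(L^{2/3}).
\]
Eliminating $t_1$ completes the proof.
\end{proof}

When $\BE\equiv0$, the linearization of \eqref{e:ode} in logarithmic coordinates is
\begin{equation}\label{e:var}
\dot\bv=M(t)\bv,\qquad M_{im}(t)=X_m(t)\,\partial_mf_i(\BX(t)).
\end{equation}
Let $\Phi(t,s)$ denote its propagator.

\begin{lm}\label{l:var}
In Lemma \ref{l:pass}, let $\BE\equiv0$. Then $\|\Phi(t,s)\|\le C$ for $0\le s\le t\le t_1$, and
\[
\big|(\Phi(t_1/2,0)\bv)_{I_\bq}\big|\le Ce^{-cL}|\bv| .
\]
\end{lm}

\begin{proof}
Write $M=M'+M''$, where $M'$ keeps the columns indexed by $I_\bq$. For solutions of $\dot\bv=M'\bv$, the resident components decay exponentially by (R2). The derivatives of the other components are bounded by $C|\bv_{I_\bq}|$. So the propagator of $M'$ is bounded. By Lemma \ref{l:pass}(c) we have $\int_0^{t_1}\|M''\|\,dt\le C$, and Gronwall's inequality gives the first claim.

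For $s\le t_1/2$ we have $\|M''(s)\|\le Ce^{-cs}$. Variation of constants for the resident components then yields
\[
|\bv_{I_\bq}(t_1/2)|\le C\Big(e^{-ct_1/2}+\int_0^{t_1/2}e^{-c(t_1/2-s)}e^{-cs}\,ds\Big)|\bv(0)| ,
\]
which proves the second.
\end{proof}

\section{Coexistence}\label{s:trap}

For a node $\bq$ and a next invader $l$, define the linear map
\begin{equation}\label{e:Pi}
\Pi_{\bq,l}\,\bz=\bz-\frac{z_l}{\lambda_l(\bq)}\lambda(\bq).
\end{equation}
By Lemma \ref{l:pass}(a), a passage changes the depths from $\bz$ to $\Pi_{\bq,l}\bz+O(\eta)L$. Here and below, $O(\eta)$ is a quantity bounded by $C\eta$.

Let $|d|\le1$ and $h=d/\beta$. The table below starts from the vector in its first row and applies five of these maps in turn, using \eqref{e:rates}.
\begin{equation}\label{e:table}
\begin{array}{c|ccccc}
(\bq,l)&z_1&z_2&z_3&z_4&z_5\\ \hline
&0&0&40&\beta+10&20+2d\\
(\be_2,5)&40+4d&0&20-2d&\beta-d&0\\
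(\be_5,4)&46+4d-6h&2-2h&9-2d+11h&0&0\\
(\be_4,2)&12+4d+28h&0&7-2d+13h&0&34-34h\\
(\bq_{24},1)&0&0&5-\frac{8d-25h}3&0&50+\frac{16d+10h}3\\
(\bq_{124},3)&0&0&0&0&60+20h
\end{array}
\end{equation}
In each step the length $z_l/\lambda_l(\bq)$ lies between $3/4$ and $12$. The species that occur in \eqref{e:margin} are, in order, $\{3,4\}$, $\{1,3\}$, $\{1,3\}$, $\{3,5\}$ and $\{5\}$. Their entries exceed $2$ both before and after the step. Since $12\kappa<2$, condition \eqref{e:margin} holds with room to spare.

\begin{proof}[Proof of Theorem \ref{t:trap}]
\emph{Step 1: choice of constants.} Fix a small $\eta>0$, depending only on the reference system. Let $L_0$ and $\theta$ be given by Lemma \ref{l:pass} for $\eta$ and $\eps_0$. Decrease $\theta$ so that $|\rho_i(f)-2|\le\eta$ whenever $\|f-f^0\|\le\theta$.

By Lemma \ref{l:seed}, choose a time $t_*$ at which the reference orbit from $\gamma:=\gamma(\bq_{124},3)$ is within $\eps_0/2$ of $\gamma(\be_1,2)$ and satisfies $z_4-z_3\ge2\kappa z_3$. We can do this with $u_*:=z_3(t_*)/2$ as large as we need in terms of $\eta$ and $L_0$. Define
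\[
\bar u_0=u_*,\qquad\bar u_{m+1}=\rho_{m+2}(f)\,\bar u_m,\qquad V_k=\bar u_{3k}/20,
\]
where the index of $\rho$ is taken modulo $3$. Then $V_k=V_0\rho^k$ with $\rho=\rho_1\rho_2\rho_3\in(7,9)$. Put
\[
O_k=\big\{\bx:\ |x_i-\gamma_i|\le\eps\text{ for }i\ne5,\quad58V_k\le-\ln x_5\le62V_k\big\}.
\]

On $[0,t_*]$ the reference orbit stays in a compact subset of the interior of its face. By continuous dependence we can choose $\eps<\eps_0$, $\theta$ and $1/k_0$ so small that, for $k\ge k_0$, every solution starting in $O_k$ satisfies
\begin{equation}\label{e:start}
|\BX_{\{1,2\}}(t_*)-\gamma(\be_1,2)|\le\eps_0,\quad|z_3(t_*)-2u_*|\le1,\quad z_4(t_*)-z_3(t_*)\ge\kappa z_3(t_*).
\end{equation}
Decrease $\theta$ and increase $k_0$ once more, so that Lemma \ref{l:pass} holds for $\eta$ and $\eps$ whenever $L\ge V_{k_0}/2$. We also require that $8^{-k_0}\le\eta$, and that $t_*$ and the depths $z_1,\dots,z_4$ at time $t_*$ are less than $\eta V_{k_0}$.

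Let $\U=\{f:\|f-f^0\|<\theta\}$. Fix $f\in\U$, $k\ge k_0$, a $\theta$-admissible path, and a solution starting in $O_k$. Write $V=V_k$ and $z_5(0)=(60+2d)V$, so that $|d|\le1$. Since the ratios $\bar u_{m+1}/\bar u_m$ are within $\eta$ of $2$,
\begin{equation}\label{e:sums}
\sum_{\substack{0\le m<3k\\ m+2\equiv i\ (\mathrm{mod}\ 3)}}\bar u_m=\big(w_i+O(\eta)\big)\,20V,\qquad(w_1,w_2,w_3)=\Big(\frac47,\frac17,\frac27\Big).
\end{equation}

\emph{Step 2: the rock--paper--scissors cycle.} We show that, starting at $\tau_0=t_*$, the solution makes $3k$ consecutive passages. Passage $m$ begins at a time $\tau_m$, takes place at $\be_i$ with $i\equiv m+2$, and has next invader $i+1$. Its length is $u_m=z_{i+1}(\tau_m)/2$.

We prove by induction on $m\le3k$ that $\BX_{\{i-1,i\}}(\tau_m)$ is within $\eps_0$ of $\gamma(\be_{i-1},i)$, and that
\begin{gather}
|u_m/\bar u_m-1|\le\eta,\qquad z_4(\tau_m)-z_3(\tau_m)\ge2\kappa u_m,\label{e:ind1}\\
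z_5(\tau_m)=(60+2d)V-2\sum_{m'<m}\bar u_{m'}+O(\eta)V.\label{e:ind2}
\end{gather}
For $m=0$ this follows from \eqref{e:start}. Suppose it holds up to some $m<3k$.

We first check \eqref{e:margin}, which concerns species $4$ and $5$. By \eqref{e:sums} and \eqref{e:ind2}, both $z_5(\tau_m)$ and $z_5(\tau_m)-2u_m$ exceed $17V$, and $17V>\kappa u_m$. For species $4$, note that $z_3(\tau_m)$ and $z_3(\tau_m)-\lambda_3(\be_i)u_m$ are bounded below by a constant. Indeed, the second quantity is $0$ if $i=2$, and $\lambda_3(\be_i)\le0$ otherwise. Moreover
\begin{equation}\label{e:gap}
\lambda_3(\be_i)-\lambda_4(\be_i)\ge1,\qquad i=1,2,3 .
\end{equation}
So \eqref{e:ind1} implies \eqref{e:margin} for species $4$ when $u_*$ is large.

Lemmas \ref{l:pass} and \ref{l:fine} now apply, and we let $\tau_{m+1}$ be the end of the passage. Lemma \ref{l:pass}(b) gives the required position at that time. The next invader is $i+2\equiv i-1$, so Lemma \ref{l:fine} gives
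\[
\frac{u_{m+1}}{\bar u_{m+1}}=\frac{u_m}{\bar u_m}\big(1+O(\bar u_m^{-1/3})\big).
\]
Since $\bar u_m\ge(3/2)^mu_*$, the product of all these factors is $1+O(u_*^{-1/3})$, uniformly in $m$. This proves the first part of \eqref{e:ind1} when $u_*$ is large. By \eqref{e:gap} and Lemma \ref{l:pass}(a), the difference $z_4-z_3$ gains at least $(1-O(\eta))u_m\ge2\kappa u_{m+1}$ during the passage. This proves the second part. Finally, $\lambda_5(\be_i)=2$ for $i\le3$, so $z_5$ decreases by $(2+O(\eta))\bar u_{m'}$ in each passage $m'\le m$. Summing over $m'$ and using \eqref{e:sums} gives \eqref{e:ind2}, with a constant that does not depend on $m$. The induction is complete.

At time $\tau_{3k}$ the depths $z_1$ and $z_2$ are bounded, and $z_3=2u_{3k}$. Summing the changes of $z_4$ with the help of \eqref{e:sums} gives
\[
z_4(\tau_{3k})=\big(5w_1-w_2+Kw_3+O(\eta)\big)\,20V=\big(\beta+10+O(\eta)\big)V,
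\]
because $20(19+2K)/7=400060$. Together with \eqref{e:ind2}, this shows that
\begin{equation}\label{e:top}
\bz(\tau_{3k})=\big[(0,\,0,\,40,\,\beta+10,\,20+2d)+O(\eta)\big]V .
\end{equation}

\emph{Step 3: the return.} The vector in \eqref{e:top} is the first row of \eqref{e:table}, and $\BX_{\{1,2\}}(\tau_{3k})$ is within $\eps_0$ of $\gamma(\be_1,2)$. For small $\eta$, the solution therefore begins a passage at $\be_2$ with next invader $5$. Applying Lemma \ref{l:pass} five times, we see that it makes the five passages listed in \eqref{e:table}. Each has length at least $V/2$. After each one, $\bz/V$ equals the corresponding row up to $O(\eta)$.

Let $\tau$ be the end of the last passage. By Lemma \ref{l:pass}(b) we have $|X_i(\tau)-\gamma_i|\le\eps$ for $i\ne5$, and $X_3(\tau)=a$. Moreover,
\[
z_5(\tau)=\big(60+20h+O(\eta)\big)V\in[59V,61V].
\]
Hence $\BX(\tau)\in O_k$. By \eqref{e:sums} and \eqref{e:table}, $V\le\tau\le CV$.

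On $[0,\tau]$ all depths are at most $CV$, because $f$ is bounded and $\BE$ is $\theta$-small. Up to time $\tau_{3k}$ we have $z_5\ge V$. During the next four passages $z_3\ge V$, and during the last one $z_5\ge V$ again. So $\BX(t)\in S_k$ on $[0,\tau]$. Admissibility is preserved by time shifts, so the argument can be repeated indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noise}]
In (i), take $E_i(t)=\int_0^t\phi_i(\xi(s))\,ds$. In (ii), take $E_i(t)=\sigma(\sin\Theta_i(t)-\sin\Theta_i(0))$. In both cases every sample path is $\theta$-admissible, so a solution starting in $O_k$ stays in $S_k$.

Extend $f$ outside the box to a bounded Lipschitz function, which does not affect these solutions. The joint process is then Feller, and the environment has a compact state space. By the Krylov--Bogolyubov argument, there is an invariant probability measure under which $\BX\in S_k$. Almost all its ergodic components have the same property. Since infinitely many of the $S_k$ are pairwise disjoint, (i) and (ii) follow.

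For (iii), put
\[
N_m=\sup_{t\ge0}\frac{|\mathbf W(m+t)-\mathbf W(m)|}{1+t^{2/3}},\qquad m=0,1,2,\dots
\]
The reflection principle, applied on dyadic time intervals, gives $\PP\{N_m>x\}\le C'e^{-c'x^2}$. Suppose that $\sigma N_m\le\theta/8$ for all $m\le T$. Then for $0\le s\le t\le T$,
\[
\sigma|\mathbf W(t)-\mathbf W(s)|\le\tfrac\theta2\big(1+(t-s)^{2/3}\big).
\]
So the path $\sigma\mathbf W(\cdot\wedge T)$ is $\theta$-admissible, and $\BX$ stays in $S_k$ up to time $T$. The exceptional event has probability at most $C'(T+1)\exp(-c'\theta^2/(64\sigma^2))$. Take $T=e^{c/\sigma^2}$ with $c$ small.
\end{proof}

\section{Stability}\label{s:stab}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f\in\U$, $\BE\equiv0$, $k\ge k_0$ and $V=V_k$. The set $O_k\cap\{x_3=a\}$ is a closed box of dimension $n-1$, and the proof of Theorem \ref{t:trap} maps it into itself by $\BX(0)\mapsto\BX(\tau)$. The time $\tau$ is obtained from $t_*$ by $3k+5$ successive first hitting times. Each of them is transversal by (R1), so the map is continuous. Brouwer's theorem gives a periodic orbit $\bx(t)$ in $S_k$, with $\bx(\tau)=\bx(0)$.

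Infinitely many of these orbits are distinct. It remains to show that their nontrivial Floquet multipliers lie inside the unit circle. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $f$, by decreasing $\theta$ and increasing $k_0$ while $t_*$ stays fixed. We call a quantity \emph{negligible} if it is $O(V^Ce^{-cV})$, where the constants may now depend on $t_*$.

One period consists of an interval of length $t_*$ and $3k+5$ passages. Since $V\ge V_07^k$, Lemma \ref{l:var} gives
\begin{equation}\label{e:poly}
\|\Phi(t,s)\|\le V^C,\qquad0\le t-s\le\tau .
\end{equation}
Column $i$ of the matrix $M$ in \eqref{e:var} is $O(x_i)$, and
\[
\Phi(t,s)\be_i-\be_i=\int_s^t\Phi(t,s')M(s')\be_i\,ds'.
\]
Consequently, for $0\le t-s\le\tau$,
\begin{equation}\label{e:deep}
\Phi(t,s)\be_i-\be_i\ \text{ is negligible whenever }z_i\ge cV\text{ on }[s,t].
\end{equation}

Let $\sigma_1,\dots,\sigma_5$ be the midpoints of the five passages in \eqref{e:table}, and put $\sigma_0=\sigma_5-\tau$. Let $\bq_m$ and $l_m$ be the node and the next invader of the $m$th of these passages. The vector $\BF(t)=f(\bx(t))$ solves \eqref{e:var}. Define
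\[
P_m\bv=\bv-\frac{v_{l_m}}{F_{l_m}(\sigma_m)}\BF(\sigma_m).
\]
These five passages have length at least $V/2$, so Lemma \ref{l:pass}(a) applies to them with an arbitrarily small $\eta$. It gives $\BF(\sigma_m)=\lambda(\bq_m)+o(1)$, and therefore $P_m=\Pi_{\bq_m,l_m}+o(1)$.

Consider the Poincar\'e map of the section $\{x_3=x_3(\sigma_0)\}$ at $\bx(\sigma_0)$. Its derivative in logarithmic coordinates is the restriction to $\{v_3=0\}$ of
\[
\Psi=P_5\Phi(\sigma_5,\sigma_0)=P_5\Phi(\sigma_5,\sigma_4)\,P_4\Phi(\sigma_4,\sigma_3)\cdots P_1\Phi(\sigma_1,\sigma_0).
\]
The second equality holds because $\Phi$ carries $\BF$ to $\BF$, and $P_m$ annihilates $\BF(\sigma_m)$.

By \eqref{e:poly}, all entries of $\Psi$ are $O(V^C)$. Apply Lemma \ref{l:var} to the passage at $\bq_{124}$. It shows that the components of $\Phi(\sigma_5,\sigma_0)\bv$ indexed by the residents of $\bq_{124}$ are negligible for $|\bv|\le1$. It shows the same for $\BF(\sigma_5)$. So every row of $\Psi$, except the one indexed by species $5$, is negligible.

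We now compute the entry $\Psi_{55}$. On $[\sigma_0,\sigma_1]$ we have $z_5\ge cV$, so \eqref{e:deep} gives $\Phi(\sigma_1,\sigma_0)\be_5=\be_5+o(1)$. Put $\bv^0=\be_5$ and $\bv^m=\Pi_{\bq_m,l_m}\bv^{m-1}$. By induction, $\bv^m$ vanishes on $I_{\bq_m}\cup\{l_m\}$, because the residents of each node belong to the face of the link that leads to it.

Let $1\le m\le4$. By \eqref{e:table} and Lemma \ref{l:pass}(a), every species outside $I_{\bq_m}\cup\{l_m\}$ has depth at least $cV$ on $[\sigma_m,\sigma_{m+1}]$. So \eqref{e:deep} gives $\Phi(\sigma_{m+1},\sigma_m)\bv^m=\bv^m+o(1)$. These four propagators are bounded by Lemma \ref{l:var}. It follows that $\Psi\be_5=\bv^5+o(1)$.

The part of \eqref{e:table} that is linear in $d$ shows that the five maps send $2d\,\be_5$ to $20h\,\be_5$. Hence $\bv^5=\alpha\be_5$ with
\[
\alpha=\frac{10}{\beta}=\frac1{40005}.
\]
Thus the derivative of the Poincar\'e map has trace $\alpha+o(1)$. Each of its principal minors of order at least two contains a negligible row, and is therefore $o(1)$. So one eigenvalue is $\alpha+o(1)$ and all the others are $o(1)$. After a last decrease of $\theta$ and increase of $k_0$, the periodic orbit is hyperbolic and attracting for every $f\in\U$ and every $k\ge k_0$.
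\end{proof}

\appendix
\section{Proofs for Lemmas in Section 3}

\begin{proof}[Proof of Lemma \ref{l:links}]
By \eqref{e:freq}, $s$ converges whenever $\by$ does. The linearization at a node is block triangular, and its eigenvalue in the direction of $s$ is $-r$. So it suffices to consider the replicator equation with matrix $B$.

Each of the first five links has the form $(\be_i,j,\be_j)$ with $b_{ji}>0>b_{ij}$. On the corresponding edge,
\[
\frac d{dt}\ln\frac{y_j}{y_i}=b_{ji}y_i-b_{ij}y_j
\]
is bounded below by a positive constant. The eigenvalue at $\be_j$ is $b_{ij}<0$. On the edge $\{2,4\}$, the function $w=\ln(y_2/y_4)$ satisfies $\dot w=y_4-y_2=-\tanh(w/2)$. This settles the first six links.

On the face $\{1,2,4\}$ we use a projective change of variables \cite{HS98}. Let $\tilde\by$ be the probability vector proportional to $(y_1/3,y_2,y_4)$. After a change of time, it solves the replicator equation with matrix
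\[
\tilde B=\begin{pmatrix}0&-4&17\\6&0&1\\-15&1&0\end{pmatrix}.
\]
Here $\tilde b_{ij}+\tilde b_{ji}=2$ for $i\ne j$. Therefore $\bv\cdot\tilde B\bv=-\sum_iv_i^2$ whenever $\sum_iv_i=0$.

Let $\by^*$ be the interior equilibrium that corresponds to $\bq_{124}$, and put $\bv=\tilde\by-\by^*$. Then
\[
\frac d{dt}\sum_iy_i^*\ln\tilde y_i=-\bv\cdot\tilde B\bv=\sum_iv_i^2 .
\]
So $\by^*$ attracts the interior of the face. For the linearized equation, the derivative of $\sum_iv_i^2/y_i^*$ is $2\bv\cdot\tilde B\bv=-2\sum_iv_i^2$. This proves linear stability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:total}]
We may assume that $\delta$ is small. By Lemma \ref{l:links}, there is $\delta'<\delta$ such that reference orbits in $\R^J_+$ that start within $\delta'$ of $\bq$ stay within $\delta/2$ of $\bq$ and converge to it. The points of $\R^J_+$ within $\eps_0$ of $\gamma(\bp,j)$ form a compact subset of the basin of $\bq$, and their orbits satisfy $s\le2$. Choose $T$ so that the orbits from both sets are within $\delta'/2$ of $\bq$ at time $T$.

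By continuous dependence there is $\theta\le\delta$ with the following property. On any interval of length at most $T$ in $[0,t_1]$, at whose beginning $\BX_J$ lies in one of the two sets, $\BX_J$ stays within $\delta'/2$ of the reference orbit with the same initial point. Apply this on $[0,T]$, $[T,2T]$, and so on. We find that $|\BX_J(mT)-\bq|\le\delta'$ for $m\ge1$, and that $|\BX_J(t)-\bq|\le\delta$ for $T\le t\le t_1$. The other coordinates are at most $\theta\le\delta$.
\end{proof}

\end{document}
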